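\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cost}{\mathrm{cost}}

\title{Exact Median Strings in Near-Linear Time\\ for Any Number of Noisy Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A median of $m$ strings is a string that minimizes the sum of its edit distances to them. Finding one is NP-hard, and the classical algorithm takes about $n^m$ time on strings of length $n$. We study inputs that are copies of a random string, corrupted by substitutions, insertions and deletions at a small constant rate. For every $m$, we find an exact median with high probability in expected time $O(nm\ln(nm)+n\ln^2(nm))$. A variant is correct on all inputs and takes expected polynomial time. The previous near-linear time algorithm finds an approximate median of three strings. Our main technical step shows that all medians agree with one input string outside a sparse set of blocks, which can be computed from pairwise alignments. The same step shows that medians estimate the original string with an error that is optimal up to a constant in the exponent, as long as $m$ is small compared with the inverse noise rate.
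\end{abstract}

\section{Introduction}

Summarizing several related sequences by one consensus is a basic task in computational biology and in DNA data storage. Its standard formalization is the \emph{median string} problem: given $y_1,\ldots,y_m$, find a string $z$ minimizing
\[
\cost(z)=\sum_{j=1}^m \ED(z,y_j),
\]
where $\ED$ is the Levenshtein distance. This is equivalent to multiple sequence alignment under the consensus, or star, objective \cite{Gus97}. Dynamic programming solves it using a table with about $n^m$ entries \cite{San75}. The problem is NP-hard \cite{HC00}, even for bitstrings \cite{NR05}. Under the Strong Exponential Time Hypothesis it has no $O(n^{m-\epsilon})$ time algorithm \cite{HBGT20}. The best input string is a $2$-approximation, but this guarantee is too weak to distinguish a consensus from a single noisy copy.

In applications the strings have a common origin, and one expects this to help. Carrillo and Lipman \cite{CL88} use pairwise alignments to discard much of the table, although what remains can still be exponential in $m$. A natural model for a rigorous analysis takes the inputs to be \emph{traces}, that is, outputs of a channel with mutation rate $p$ applied to a random source string. For two strings and a small constant $p$, Ganesh and Sy \cite{GS20} compute the exact edit distance in $O(n\ln n)$ time. For three traces, Chakraborty, Das and Krauthgamer \cite{CDK21} compute a $(1+\tilde O(p))$-approximate median in near-linear time. They also show that it is within distance $\tilde O(p^2)n$ of the source.

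To our knowledge, no exact polynomial time algorithm was known in this model for unbounded $m$. Restricting each string to a band of logarithmic width, as in \cite{GS20}, does not give one, since it leaves $n(\ln n)^{m-1}$ table entries.

A related line of work estimates the source instead of minimizing the cost. It includes approximate trace reconstruction \cite{CP21,CDLSS22}, exact trace reconstruction \cite{BVW26}, and message passing for symbolwise posteriors \cite{Nou26}. These methods do not solve our problem, because a median need not equal the source. For example, a deletion channel shortens a run of length much greater than $1/p$ in almost every trace.

\subsection{Our Contribution}

We show that the median problem is tractable in this model for any number of strings.

\begin{theorem}[Informal]
Given $m$ traces of a random string of length $n$, with mutation rate below a constant that does not depend on $m$, an exact median can be found with high probability in expected time $\tilde O(nm)$.
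\end{theorem}

The source need not be uniform. It may be a worst-case string in which each letter has been resampled with some constant probability, as in smoothed analysis \cite{AK08}. The threshold on the mutation rate then depends on that probability. We also bound how far a median is from the source.

\begin{theorem}[Informal]
If $pm$ is below a small constant and $n$ is large, every median of $m$ independent traces is within expected edit distance $(pm)^{\Omega(m)}n$ of the source.
\end{theorem}

For the deletion channel, Chen, De, Lee, Servedio and Sinha \cite{CDLSS22} attain this rate with a purpose-built polynomial time algorithm, and prove that no estimator beats $(pm)^{O(m)}n$. Our result shows that the median itself attains the rate, in near-linear time and with insertions and substitutions allowed. As in \cite{GS20}, our threshold on $p$ is small and we have not optimized it. We do not treat the sum-of-pairs objective.

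\medskip\noindent\textbf{Our Techniques.}
We start from the main idea of \cite{GS20}. An optimal alignment is compared with a canonical one, and the stretches where they differ are called \emph{breaks}. Alignments are grouped by the endpoints of their breaks, so that a whole group can be ruled out at once.

Two new difficulties arise for medians. The median is one of exponentially many strings and depends on all the noise. Also, when $m$ is large, almost every position is mutated in some trace, so there are no common points at which to cut the problem.

We address the first difficulty with a deterministic version of the break argument. Take $y_1$ as a reference. We show that a break can occupy an interval only if that interval is repetitive in $y_1$, noisy in the trace, or heavily edited in the median. We then eliminate the last possibility. At the two ends of a heavily edited stretch of the median, most traces follow their canonical alignments. Restoring the reference on that stretch therefore helps most traces, and the triangle inequality limits the harm to the others. This confines all medians to blocks that depend only on the input.

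For the second difficulty, we cut each trace at its own points. The objective becomes a sum of terms, each involving a short run of consecutive blocks. Some terms have length of order $\ln m$, but few edits are allowed in them. A left-to-right dynamic program therefore needs only $O(m^{1/4})$ expected work per position.

Section~\ref{sec:prelim} gives the model and the formal statements. Section~\ref{sec:two} treats a pair of strings, and Section~\ref{sec:pairwise} computes the pairwise alignments. Section~\ref{sec:many} locates the medians. Section~\ref{sec:alg} completes the algorithm, and Section~\ref{sec:source} bounds the distance to the source.

\section{Preliminaries and Definitions}\label{sec:prelim}

Fix an alphabet of size $q\ge2$ and a number $\mu\in[1/2,1)$. All constants depend only on $q$ and $\mu$, and $C$ may change from line to line. An \emph{interval} is a finite nonempty set of consecutive nonnegative integers. For a function $w$ we write $w(I)=\sum_{i\in I}w(i)$.

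\subsection{Problem Setup}

Let $r$ be a string of length $N$. An \emph{alignment} of $r$ to $y$ is a path from $(0,0)$ to $(N,|y|)$ in the usual edit distance grid. A diagonal edge joining two equal letters has weight $0$ and \emph{matches} them. Every other edge has weight $1$. We call the row indices $0,\ldots,N$ \emph{sites}.

The \emph{profile} $a$ of an alignment assigns to each site $i$ the total weight of the edges that end in row $i$. Thus $a(i)$ counts an edit of $r_i$ and the insertions following it. Functions on sites are extended by zero beyond $N$. For an interval $I$ of sites, the \emph{pieces} $r[I]$ and $y[I]$ are the substrings consumed by the edges ending in rows of $I$. We have $\ED(r[I],y[I])\le a(I)$, with equality if the alignment is optimal.

A random string is \emph{unpredictable} if each letter, conditioned on the earlier letters, takes any given value with probability at most $\mu$. The source $x$ is an unpredictable string of length $n$.

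An \emph{indel channel of rate $p$} reads $x$ from left to right. Each operation either inserts a uniformly random letter or consumes the next letter of $x$. A consumed letter is deleted, replaced by a uniformly random different letter, or copied. After the last letter, stopping takes the place of copying. The choice of operations is independent of the letters. Given the earlier operations, the next one is a copy with probability at least $1-p$. This includes the memoryless channel, and the channel of \cite{GS20} when its probabilities of starting and extending a mutation are small. Traces $y_1,\ldots,y_m$ are outputs of independent runs of such channels on $x$.

The algorithm needs only the following properties of its input.

\begin{definition}
Random strings $y_1,\ldots,y_m$ are \emph{$\eta$-regular at scale $n$, with reference $r$}, if:
\begin{enumerate}
\item The string $r$ is a prefix of an infinite unpredictable string, and $N=|r|$ satisfies $\ex\, e^N\le e^{2n}$.
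\item For each $j$ there is a \emph{canonical alignment} $A_j^*$ of $r$ to $y_j$ whose profile $a_j$ satisfies $\ex\, e^{a_j(J)/\eta}\le e^{\eta|J|}$ for every interval $J$.
\end{enumerate}
\end{definition}

No independence is required among these alignments, or between them and $r$. The algorithm does not see them.

\begin{theorem}\label{thm:main}
There is a constant $\eta>0$ such that the following hold for all $n,m\ge2$, whenever $y_1,\ldots,y_m$ are $\eta$-regular at scale $n$ with reference $y_1$.
\begin{enumerate}
\item[(a)] A deterministic algorithm, given $n$ and the strings, runs in expected time $O(nm\ln(nm)+n\ln^2(nm))$ and outputs a median with probability $1-O(1/(nm))$.
\item[(b)] A deterministic algorithm that outputs a median on every input runs in expected time $O(n^2m+n^3)$.
\end{enumerate}
In particular, there is a constant $p_0>0$ such that both statements hold for traces of rate $p\le p_0$.
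\end{theorem}

\begin{theorem}\label{thm:source}
There are constants $C,c>0$ such that, for traces of rate $p\le p_0$ and every integer $1\le\ell\le n$,
\[
\ex\Big[\max_{z\text{ a median}}\ED(z,x)\Big]\le Cn\Big(\ell^2(Cp\ell)^{\lceil m/2\rceil}+e^{-c\ell}\Big).
\]
\end{theorem}

For large $n$, taking $\ell=\lceil (m/c)\ln(1/(pm))\rceil$ gives the bound $(pm)^{(1/2-o(1))m}n$ as $pm\to0$. For $m=3$ it gives $\tilde O(p^2)n$, as in \cite{CDK21}. For $m\ge1/p$, taking $\ell=\lfloor 1/(2Cp)\rfloor$ gives $e^{-\Omega(1/p)}n$.

\subsection{Definitions}

We use a discrete form of the level sets of the Hardy--Littlewood maximal function.

\begin{definition}
Let $w$ be a nonnegative function on sites. The \emph{cover} $\cov(w)$ is the union of all intervals $I$ of sites with $w(I)\ge|I|$. The \emph{components} of a set of sites are its maximal intervals.
\end{definition}

\begin{fact}\label{fact:cover}
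Covers have the following properties.
\begin{enumerate}
\item[(a)] Every component $J$ of $\cov(w)$ has $w(J)\ge|J|/2$.
\item[(b)] $\cov(w+w')\subseteq\cov(2w)\cup\cov(2w')$.
\item[(c)] $\cov(w)$ can be computed in $O(N+1)$ time.
\item[(d)] If $w$ is random and $\Pr[w(J)\ge|J|/2]\le Ce^{-c|J|}$ for all intervals $J$, then $\Pr[H\subseteq\cov(w)]\le C(1-e^{-c})^{-2}e^{-c|H|}$ for all intervals $H$.
\end{enumerate}
\end{fact}
\begin{proof}
A minimal subfamily of intervals with a given union splits into two families of disjoint intervals. In particular it covers each site at most twice, which gives (a). Part (b) is immediate. For (c), let $P(k)=\sum_{i\le k}(w(i)-1)$. Site $i$ is covered exactly when $\max_{i\le k\le N}P(k)\ge\min_{-1\le k<i}P(k)$. For (d), apply (a) and sum over all $J\supseteq H$.
\end{proof}

Let $\gamma=\frac12\ln(1/\mu)$, and let $h$ be the binary entropy function in nats. Fix $\kappa\le1/4$, with $1/\kappa$ an integer, so small that
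\begin{equation}\label{eq:kappa}
e^{2h(\kappa)}\mu^{1-\kappa}\le e^{-\gamma}
\qquad\text{and}\qquad
\sum_{\ell\ge1/\kappa}\ell e^{-\gamma\ell/2}\le\frac{\gamma}{256}.
\end{equation}
Set $K=3/\kappa$ and $c_0=\min\{\gamma/256,1/400\}$. The constant $\eta$ is chosen sufficiently small after all the other parameters, and $p_0$ is chosen after $\eta$.

\begin{definition}
An interval $I$ of sites is a \emph{repeat} if there are at least $(1-\kappa)|I|$ pairs $(i,i')$ of positive sites in $I$, strictly increasing in both coordinates, with $i\ne i'$ and $r_i=r_{i'}$. Let $\rho$ be the indicator function of the union of all repeats.
\end{definition}

This is a variant of the self-edit distance of Cassis, Kociumaka and Wellnitz \cite{CKW23}. An increasing bijection of $I$ is the identity, so there can be at most $|I|-1$ such pairs. Hence every repeat has length at least $1/\kappa$.

\subsection{Probability Facts}

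\begin{lemma}\label{lem:channel}
For every $\eta\in(0,1/2]$ and all sufficiently small $p$, traces of rate $p$ are $\eta$-regular at scale $n$, both with reference $x$ and with reference $y_1$. In both cases,
\begin{equation}\label{eq:negbin}
\Pr[a_j(J)\ge k]\le\binom{|J|+k}{k}(3p)^k.
\end{equation}
\end{lemma}
\begin{proof}
For the reference $x$, the canonical alignment follows the operations of channel $j$. Call each operation a \emph{move}, and call it \emph{clean} if it is a copy.

For the reference $y_1$, take $A_1^*$ to be the identity. For $j\ne1$, interleave channels $1$ and $j$. A move is an insertion by channel $1$ if one is due, otherwise an insertion by channel $j$ if one is due, and otherwise the consumption of the next letter by both. It is clean if both channels copy. These moves define an alignment of $y_1$ to $y_j$.

In both cases, a move is unclean with conditional probability at most $p+p/(1-p)\le3p$. An unclean move costs at most $1$, and a clean move costs nothing and consumes a letter of $r$. Consider the moves after the one consuming letter $\min J-1$ of $r$ and before the one consuming letter $\max J+1$. If the former letter does not exist because $\min J\le1$, begin with the first move. These moves include all edges ending in rows of $J$, and at most $|J|$ of them are clean. If $a_j(J)\ge k$, then at least $k$ of the first $|J|+k$ such moves are unclean. This gives \eqref{eq:negbin}. Consequently
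\[
\ex\, e^{a_j(J)/\eta}\le(1-3pe^{1/\eta})^{-|J|-1}\le e^{\eta|J|}
\]
for small $p$. With reference $x$ we have $|y_1|\le n+a_1(\{0,\ldots,n\})$, so $\ex\, e^{|y_1|}\le e^{2n}$.

Finally, condition on the operations of channel $1$. Each letter of $y_1$ is then a fresh uniform letter, a copy of a new letter of $x$, or a random replacement of a new letter of $x$. In each case it takes a given value with conditional probability at most $\mu$. Appending independent uniform letters to $x$ or $y_1$ gives the required infinite string.
\end{proof}

Regularity gives $\Pr[N\ge i]\le e^{2n-i}$, and therefore
\begin{equation}\label{eq:length}
\sum_{i\ge0}\Pr[N\ge i]^{1/4}=O(n).
\end{equation}
Together with H\"older's inequality, this lets us sum estimates over a random number of sites. For example, $|y_j|\le N+\sum_{i\le N}a_j(i)$ gives $\ex|y_j|^2=O(n^2)$.

\begin{lemma}\label{lem:repeat}
For a regular input, any fixed disjoint intervals of total length $\ell$ are all repeats with probability at most $e^{-\gamma\ell}$. For every interval $J$,
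\[
\Pr[\rho(J)\ge|J|/32]\le e^{-c_0|J|}.
\]
\end{lemma}
\begin{proof}
In an interval $I$, a list of $\lceil(1-\kappa)|I|\rceil$ increasing pairs is determined by its two sets of coordinates. There are at most $e^{2h(\kappa)|I|}$ such lists. If no pair has equal coordinates, monotonicity implies that different pairs have different larger coordinates. Reveal the infinite unpredictable string from left to right. Each required equality holds with conditional probability at most $\mu$ when its larger coordinate is revealed. A union bound and \eqref{eq:kappa} give the first claim.

The repeats meeting $J$ contain a disjoint subfamily of total length at least $\rho(J)/2$. At most $\ell|J|$ intervals of length $\ell$ meet $J$. Summing over possible subfamilies gives
\[
\ex\, e^{\gamma\rho(J)/4}
\le\prod_{\substack{I\cap J\ne\emptyset\\ |I|\ge1/\kappa}}\big(1+e^{-\gamma|I|/2}\big)
\le e^{\gamma|J|/256}.
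\]
Markov's inequality finishes the proof.
\end{proof}

\section{The Two-String Case}\label{sec:two}

We first locate the breaks of an optimal alignment between two strings that are both aligned to $r$. The statement is deterministic, so it can later be applied when one of the strings is a median.

Let $Z$ align $r$ to $z$ with profile $\zeta$, and let $A$ align $r$ to $y$ with profile $a$. Let $B$ be an optimal alignment of $z$ to $y$.

\begin{definition}
Site $i$ is an \emph{anchor} for $(Z,A,B)$ if $\zeta(i)=a(i)=0$ and $B$ matches the copy of $r_i$ in $z$ to its copy in $y$. For $i=0$ the matching requirement is omitted. A \emph{break} is a component of the set of sites that are not anchors.
\end{definition}

Suppose that each of the at most two sites adjacent to an interval $I$ is an anchor. Then $B$ contains an alignment of $z[I]$ to $y[I]$. This part of $B$ is optimal, since $B$ is.

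\begin{lemma}\label{lem:break}
Every break is contained in $\cov(K(\zeta+a)+\rho)$.
\end{lemma}
\begin{proof}
Let $I$ be a break and put $D=\zeta(I)+a(I)$. By the triangle inequality through $r[I]$, the part of $B$ aligning $z[I]$ to $y[I]$ costs at most $D$.

Follow each letter of $r[I]$ along the matches of $Z$, then along those of $B$, and then backwards along those of $A$. At most $2D$ letters are lost. The others give increasing pairs $(i,i')$ in $I$ with $r_i=r_{i'}$. If $i=i'$, then $i$ fails to be an anchor only because $\zeta(i)+a(i)>0$. The same is true of site $0$ if it belongs to $I$. Thus at least $|I|-3D$ pairs have $i\ne i'$.

If $3D\le\kappa|I|$, then $I$ is a repeat and $\rho(I)=|I|$. Otherwise $KD>|I|$. In either case $I$ lies in the stated cover.
\end{proof}

Now assume the input is regular. Let $A_j$ be any optimal alignment of $r$ to $y_j$, and let $e_j$ be its profile. Apply Lemma~\ref{lem:break} with $z=r$, $Z$ the identity, $A=A_j^*$ and $B=A_j$. All breaks then lie in
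\[
V_j=\cov(Ka_j+\rho).
\]
For small $\eta$, Markov's inequality gives $\Pr[Ka_j(J)\ge|J|/4]\le e^{-c_0|J|}$. Lemma~\ref{lem:repeat} and Fact~\ref{fact:cover}(d) therefore give
\begin{equation}\label{eq:V}
\Pr[H\subseteq V_j]\le Ce^{-c_0|H|}\qquad\text{for every interval }H.
\end{equation}
We deduce that optimal alignments are almost as sparse as canonical ones.

\begin{lemma}\label{lem:light}
However the optimal alignments are chosen, every interval $J$ satisfies
\begin{equation}\label{eq:light}
\ex\, e^{e_j(J)/(2\eta)}\le Ce^{\eta|J|}.
\end{equation}
\end{lemma}
\begin{proof}
Extend $J$ on both sides over sites that are not anchors, stopping just before an anchor or at the end of the string. Call the result $J'$. The part of $A_j$ between these stopping points includes all edges ending in rows of $J$. It is optimal, so $e_j(J)\le a_j(J')$.

Both extensions lie in $V_j$, and one of them has length at least $|J'\setminus J|/2$. Summing over the possible values of $J'$ and using Cauchy--Schwarz and \eqref{eq:V},
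\[
\ex\, e^{e_j(J)/(2\eta)}
\le C\sum_{J'\supseteq J}e^{\eta|J'|/2}\,e^{-c_0|J'\setminus J|/4}
\le Ce^{\eta|J|},
\]
provided that $\eta\le c_0/4$.
\end{proof}

\section{Finding the Pairwise Alignments}\label{sec:pairwise}

The main algorithm needs $\rho$ and the alignments $A_j$. For the alignments we adapt the two-stage method of \cite{GS20}, which estimates the canonical path and then searches a band around the estimate. We include the proof because our model is more general and $m$ is unrestricted.

\begin{lemma}\label{lem:pairwise}
For a regular input with known reference $r$, there is an algorithm with expected time $O(nm\ln(nm)+n\ln^2(nm))$ that, with probability at least $1-(nm)^{-2}$, computes $\rho$ and an optimal alignment of $r$ to every $y_j$.
\end{lemma}
\begin{proof}
Let $L$ be a sufficiently large constant multiple of $\ln(nm)$, rounded so that $d=\kappa L/21$ is an integer. Consider the event that:
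\begin{enumerate}
\item[(i)] no repeat has length at least $L$;
\item[(ii)] $a_j(J)\le d$ for every $j$ and every interval $J$ of length at most $3L$;
\item[(iii)] no $V_j$ contains an interval of length $L$.
\end{enumerate}
At a fixed starting site and for a fixed $j$, each condition fails with probability at most $Ce^{-c_0L}$. This follows from Lemma~\ref{lem:repeat}, regularity and \eqref{eq:V}, respectively. By \eqref{eq:length}, the event fails with probability at most $Cnm\,e^{-c_0L/2}\le(nm)^{-2}$. Assume that it holds.

\emph{Repeats.} For each starting site, take the next $\min\{L,N+1\}$ sites. Run the longest common subsequence dynamic program on their letters against themselves, forbidding a letter to match itself. The diagonal entries identify all repeats with this starting site. The total time is $O((N+1)L^2)$.

\emph{An approximate alignment.} Fix $j$, and let $f(i)$ be the last column visited by $A_j^*$ in row $i$. By (ii), $f(0)\le d$ and
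\begin{equation}\label{eq:drift}
|f(i')-f(i)-(i'-i)|\le d\qquad\text{whenever }|i'-i|\le3L.
\end{equation}
We compute estimates with $|\hat f(i)-f(i)|\le4d$ at all multiples $i\le N$ of $L$, starting from $\hat f(0)=0$.

Given $\hat f(i)$ with $i+L\le N$, consider the letters of $y_j$ at positions in $(\hat f(i)-4d,\hat f(i)+L+5d]$. Among the substrings of this window, find one closest to $r_{i+1}\cdots r_{i+L}$. This takes $O(L^2)$ time \cite{Sel80}. If it occupies positions $(s,s']$, set $\hat f(i+L)=s'$. The canonical piece $(f(i),f(i+L)]$ is in the window, so the distance found is at most $d$.

Suppose that $|s-f(i)|>2d$. The alignment just found and the canonical alignment each drift by at most $d$, so they share no match on these $L$ letters. By \eqref{eq:drift}, the window lies within the canonical piece of
\[
I=(i-9d,\ i+L+10d]\cap\{0,\ldots,N\}.
\]
Compose the matches just found with the inverse canonical matches. This gives at least $L-2d$ increasing pairs of distinct sites in $I$ carrying equal letters. Since $L\le|I|\le L+19d$ and $\kappa L=21d$, we have $L-2d\ge(1-\kappa)|I|$. Thus $I$ is a repeat, contradicting (i). Hence $|s-f(i)|\le2d$, and so $|s'-f(i+L)|\le4d$.

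\emph{The band.} Fix an optimal alignment. By (iii), any $L$ consecutive sites include an anchor, and at an anchor $i$ the alignment visits $(i,f(i))$. By monotonicity and \eqref{eq:drift}, all its vertices in row $i'$ are within $L+d$ columns of $f(i')$. They are therefore within $L+6d\le2L$ columns of $\hat f(i)+i'-i$, where $i=L\lfloor i'/L\rfloor$. A shortest path within this band is an optimal alignment.

Both stages take $O((N+1)L)$ time per string, whether or not the event holds. If the band contains no path, the algorithm reports failure.
\end{proof}

\section{Error Analysis with Many Strings}\label{sec:many}

Let $r$ be any string, and let $A_j$ be any alignments of $r$ to $y_j$, with profiles $e_j$. Put $\bar e=\frac1m\sum_j e_j$. Define
\begin{align*}
U_j&=\cov(2Ke_j), &
\beta(i)&=\mathbf 1\big[\,i\in U_j\text{ for more than }m/6\text{ indices }j\,\big],\\
w_0&=24K\bar e+4\rho+4\beta, &
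U&=\cov(w_0).
\end{align*}
Note that $e_j$ vanishes outside $U_j$. We call the components of $U$ \emph{blocks}, and the components of $U\cup U_j$ the \emph{segments} of string $j$. All of these can be computed without knowing a median.

The next lemma is the main structural result. It makes no probabilistic assumption.

\begin{lemma}\label{lem:structure}
Let $z$ be a median. Let $Z$ be an optimal alignment of $r$ to $z$, with profile $\zeta$, and let $B_j$ be an optimal alignment of $z$ to $y_j$. Put $W=\cov(2K\zeta+2\rho+2\beta)$.
\begin{enumerate}
\item[(a)] The profile $\zeta$ vanishes outside $W$. Every site outside $W\cup U_j$ is an anchor for $(Z,A_j,B_j)$.
\item[(b)] Every component $J$ of $W$ satisfies $\zeta(J)\le6\bar e(J)$ and $w_0(J)\ge|J|$. In particular, $W\subseteq U$.
\item[(c)] If a component $J$ of $W$ has $\zeta(J)>0$, then at least $m/2$ of the sets $U_j$ meet $J$ or a site adjacent to $J$.
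\end{enumerate}
\end{lemma}
\begin{proof}
A site at which $\zeta$ or $\beta$ is positive belongs to $W$, as the interval consisting of that site shows. By Lemma~\ref{lem:break} and Fact~\ref{fact:cover}(b), the breaks for $(Z,A_j,B_j)$ lie in
\[
\cov(K(\zeta+e_j)+\rho)\subseteq\cov(2K\zeta+2\rho)\cup U_j\subseteq W\cup U_j.
\]
This proves (a).

Let $J$ be a component of $W$. Since $Z$ is optimal, $D:=\zeta(J)$ equals $\ED(r[J],z[J])$. Let $G$ be the set of $j$ for which all sites adjacent to $J$ are anchors. There are at most two adjacent sites. Each is outside $W$, so it has $\beta=0$ and belongs to at most $m/6$ of the sets $U_j$. Part (a) gives $|G|\ge2m/3$.

Form $z'$ from $z$ by replacing $z[J]$ with $r[J]$. For every $j$, the triangle inequality gives
\begin{equation}\label{eq:harm}
\ED(z',y_j)-\ED(z,y_j)\le D.
\end{equation}
For $j\in G$, the alignment $B_j$ contains an optimal alignment of $z[J]$ to $y_j[J]$. Replacing only that part gives
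\begin{equation}\label{eq:help}
\ED(z',y_j)-\ED(z,y_j)
\le\ED(r[J],y_j[J])-\ED(z[J],y_j[J])
\le 2e_j(J)-D.
\end{equation}
The last step uses $\ED(r[J],y_j[J])\le e_j(J)$ and $\ED(z[J],y_j[J])\ge D-e_j(J)$. Since $z$ is a median,
\[
0\le\cost(z')-\cost(z)\le2m\bar e(J)-|G|D+(m-|G|)D\le2m\bar e(J)-mD/3.
\]
Thus $D\le6\bar e(J)$. Fact~\ref{fact:cover}(a) now gives
\[
|J|/2\le2KD+2\rho(J)+2\beta(J)\le w_0(J)/2,
\]
which proves (b).

For (c), suppose that $U_j$ avoids $J$ and its adjacent sites. Then $j\in G$ and $e_j(J)=0$, so the change in \eqref{eq:help} is at most $-D$. If this held for more than $m/2$ indices and $D>0$, then \eqref{eq:harm} would give $\cost(z')<\cost(z)$.
\end{proof}

We next show that segments are short, with constants that do not depend on $m$.

\begin{lemma}\label{lem:tail}
Suppose that the input is regular and that the profiles $e_j$ satisfy \eqref{eq:light}. For every $j$ and every interval $J$,
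\[
\Pr[(w_0+2Ke_j)(J)\ge|J|/2]\le Ce^{-c_0|J|}
\qquad\text{and}\qquad
\Pr[J\subseteq U\cup U_j]\le Ce^{-c_0|J|}.
\]
\end{lemma}
\begin{proof}
Take $\eta\le\min\{1/(16K),1/400\}$. By Jensen's inequality, \eqref{eq:light} also holds for $\bar e$. If the first event occurs, then one of
\[
24K\bar e(J),\qquad 2Ke_j(J),\qquad 4\rho(J),\qquad 4\beta(J)
\]
is at least $|J|/8$. Markov's inequality bounds each of the first two possibilities by $Ce^{-|J|/24+\eta|J|}$. Lemma~\ref{lem:repeat} bounds the third.

For the fourth, fix $k$ and let $J'$ be the union of $J$ with the components of $U_k$ that meet it. These components contain the disjoint sets $U_k\cap J$ and $J'\setminus J$. By Fact~\ref{fact:cover}(a),
\[
|U_k\cap J|+|J'\setminus J|\le4Ke_k(J').
\]
Summing over the possible values of $J'$,
\[
\ex\, e^{|U_k\cap J|}
\le\sum_{J'\supseteq J}e^{-|J'\setminus J|}\,\ex\, e^{4Ke_k(J')}
\le Ce^{\eta|J|}.
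\]
By definition, $\beta(J)\le\frac6m\sum_k|U_k\cap J|$. Jensen's and Markov's inequalities give
\[
\Pr[\beta(J)\ge|J|/32]\le Ce^{-|J|/192+\eta|J|}\le Ce^{-c_0|J|}.
\]
This proves the first bound. The second follows from $U\cup U_j\subseteq\cov(w_0+2Ke_j)$ and Fact~\ref{fact:cover}(d).
\end{proof}

\section{Computing the Median}\label{sec:alg}

A \emph{candidate} chooses, for each block $J$, an edit script with at most $6\bar e(J)$ edits to apply to $r[J]$. It defines a string $z$ that copies $r$ outside the blocks. Each segment $H$ contains every block that it meets, so the piece $z[H]$ depends only on the choices for blocks inside $H$. Define
\[
F(z)=\sum_{j=1}^m\ \sum_{H\text{ a segment of }j}\ED(z[H],y_j[H]).
\]

\begin{lemma}\label{lem:correct}
On every input, any candidate minimizing $F$ defines a median.
\end{lemma}
\begin{proof}
Outside the segments of $j$, both $z$ and $y_j$ copy $r$. Concatenating alignments of the pieces shows that $F(z)\ge\cost(z)$ for every candidate.

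Now let $z$ be a median. By Lemma~\ref{lem:structure}(a,b), its profile $\zeta$ vanishes outside $U$. Each block $J$ contains every component of $W$ that it meets, so $\zeta(J)\le6\bar e(J)$. Thus $Z$ defines a candidate. Every site outside the segments of $j$ is an anchor, so $B_j$ splits into alignments of the pieces on those segments. Hence $F(z)=\cost(z)$ for this candidate.
\end{proof}

\paragraph{Algorithm \textsc{Median}.}
The input is $r$, $\rho$ and the alignments $A_1,\ldots,A_m$.
\begin{enumerate}
\item Compute the sets $U_j$, the blocks and the segments.
\item For each $j$ and each segment $H$ of $j$, tabulate $\ED(z[H],y_j[H])$ over all choices for the blocks inside $H$. Add together the tables that have the same interval $H$.
\item For each site $i$, let $\Gamma_i$ be the union of all segments containing $i$. It is an interval or is empty. Process the sites from left to right. At site $i$, store for each assignment to the blocks inside $\Gamma_i$ the least possible sum of the tables whose intervals end at or before $i$.
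\item Trace back a minimizing candidate and output its string.
\end{enumerate}

Step 3 is the standard dynamic program on a path decomposition. A block belongs to $\Gamma_i$ exactly when some segment contains both the block and $i$. The sites $i$ with this property form an interval. Also, a table whose interval ends at $i$ involves only blocks inside $\Gamma_i$. To advance to site $i$, we therefore minimize over the blocks that leave, enumerate the blocks that enter, and add the at most $|\Gamma_i|$ tables ending at $i$. This minimizes $F$ exactly.

\begin{lemma}\label{lem:time}
For a regular input and any optimal alignments $A_j$, \textsc{Median} runs in expected time $O(nm)$.
\end{lemma}
\begin{proof}
Computing the covers, the segments and the intervals $\Gamma_i$ takes $O((N+1)m+\sum_j|y_j|)$ time, whose expectation is $O(nm)$.

\emph{The number of choices.} Put $\epsilon=c_0/100$, and fix $0<u\le1/(eq)$ with $(1+qu)/(1-qu)\le e^\epsilon$. Give a script with $k$ edits the weight $u^k$. At each site a script keeps, deletes or replaces the letter, and then inserts a word. The total weight of all scripts on $J$ is therefore at most $e^{\epsilon|J|}$. So at most $e^{\epsilon|J|}u^{-k}$ scripts have $k$ or fewer edits.

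The number $\nu(H)$ of assignments to the blocks inside an interval $H$ consequently satisfies $\nu(H)\le e^{\epsilon|H|}u^{-6\bar e(H)}$. Define
\[
\Phi(H)=e^{3\epsilon|H|}u^{-13\bar e(H)}.
\]
Then $\nu(H)^2$ times any fixed polynomial in $|H|+\bar e(H)$ is $O(\Phi(H))$. This is enough to pay for enumerating assignments and addressing tables. For small $\eta$, Lemma~\ref{lem:light} and Jensen's inequality give, for every fixed interval $H$,
\begin{equation}\label{eq:norms}
\|\Phi(H)\|_4\le Ce^{4\epsilon|H|},
\qquad
\|1+e_j(H)\|_4\le C|H|.
\end{equation}

\emph{Step 2.} The pieces have lengths at most $|H|+6\bar e(H)$ and $|H|+e_j(H)$. The table for $(j,H)$ thus takes $O(\Phi(H)(1+e_j(H)))$ time. It is built only if $H\subseteq U\cup U_j$ and $N\ge\min H$. By H\"older's inequality, Lemma~\ref{lem:tail} and \eqref{eq:norms}, the expected time for string $j$ is at most
\[
C\sum_H\Pr[N\ge\min H]^{1/4}\,e^{-c_0|H|/4}\,e^{4\epsilon|H|}\,|H|.
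\]
Since $4\epsilon=c_0/25$, this is $O(n)$ by \eqref{eq:length}.

\emph{Steps 3 and 4.} These take $O(N+1+\sum_{i\le N}\Phi(\Gamma_i))$ time. Suppose $\Gamma_i=H$. The interval from $i$ to the farther end of $H$ has length at least $|H|/2$ and lies in a segment of some string. Lemma~\ref{lem:tail} gives $\Pr[\Gamma_i=H]\le Cm\,e^{-c_0|H|/2}$. Using H\"older's inequality again, the nonempty $\Gamma_i$ contribute at most
\[
C\sum_{i\ge0}\Pr[N\ge i]^{1/4}\sum_{H\ni i}m^{1/4}e^{-c_0|H|/8}e^{4\epsilon|H|}=O(nm^{1/4})
\]
in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=y_1$.

For (b), compute optimal alignments with the textbook algorithm, in expected time $O(n^2m)$. Find all repeats as in Lemma~\ref{lem:pairwise}, with no restriction on their length, in expected time $O(n^3)$. Then run \textsc{Median}. Lemma~\ref{lem:correct} gives correctness on every input, and Lemma~\ref{lem:time} gives the running time.

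For (a), use Lemma~\ref{lem:pairwise} to compute $\rho$ and the alignments. Run \textsc{Median}, but stop it after $(nm)^2$ steps. When the preprocessing is correct, the run coincides with one covered by Lemma~\ref{lem:time}. By Markov's inequality, the probability that such a run is stopped is $O(1/(nm))$. Incorrect preprocessing has probability at most $(nm)^{-2}$, so the runs that follow it add $O(1)$ to the expected time.

The statement about traces follows from Lemma~\ref{lem:channel}.
\end{proof}

\section{Distance from the Source}\label{sec:source}

Lemma~\ref{lem:structure} holds for every reference. We now apply it with the source itself as the reference.

\begin{proof}[Proof of Theorem~\ref{thm:source}]
Take $r=x$ and $A_j=A_j^*$, so that $e_j=a_j$. These profiles satisfy \eqref{eq:light} by Lemma~\ref{lem:channel}, and hence Lemma~\ref{lem:tail} applies. Each $U_j$ is determined by the operations of channel $j$, so the sets $U_j$ are independent.

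We first bound the probability that a fixed site $i$ lies in $U_j$. In that event, some interval $I\ni i$ has $a_j(I)\ge k:=\lceil|I|/(2K)\rceil$. For a given $k$ there are at most $(2Kk)^2$ such intervals. By \eqref{eq:negbin},
\begin{equation}\label{eq:site}
\Pr[i\in U_j]\le\sum_{k\ge1}(2Kk)^2\big(3e(2K+1)p\big)^k\le Cp.
\end{equation}

For any median $z$, Lemma~\ref{lem:structure}(a) gives $\ED(x,z)=\sum_J\zeta(J)$, where $J$ ranges over the components of $W$. We bound the long and short components separately, using quantities that do not depend on $z$.

If $|J|>\ell$, Lemma~\ref{lem:structure}(b) gives $\zeta(J)\le6\bar e(J)\,\mathbf 1[w_0(J)\ge|J|]$. By Cauchy--Schwarz and Lemma~\ref{lem:tail}, the right side has expectation at most $C|J|e^{-c_0|J|/2}$ for each fixed interval $J$. There are at most $n+1$ intervals of each length, so long components contribute at most $Cne^{-c_0\ell/4}$.

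If $|J|\le\ell\le n$, some site is adjacent to $J$, and it lies outside $W$. Adding it to $J$ and using the definition of $W$ gives $2K\zeta(J)<|J|+1$. In particular $\zeta(J)\le\ell$. If $\zeta(J)>0$, Lemma~\ref{lem:structure}(c) requires at least $\lceil m/2\rceil$ of the independent sets $U_j$ to meet a set of at most $\ell+2$ sites determined by $J$. By \eqref{eq:site}, this has probability at most
\[
2^m\big(Cp(\ell+2)\big)^{\lceil m/2\rceil}\le(12Cp\ell)^{\lceil m/2\rceil}.
\]
There are at most $(n+1)\ell$ such intervals $J$. Adding the two contributions proves the theorem with $c=c_0/4$.
\end{proof}

\end{document}
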